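\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\HG}{\mathcal{H}}

\title{Det-extremal graphs and the total domatic number:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi, Kwon, and Park proved that the adjacency matrix $A$ of a connected cubic
graph satisfies $|\det A|=\per A$ exactly when the graph has no two disjoint
total dominating sets. Their proof rests on theorems about critical hypergraphs
and even directed cycles.

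We give a short proof by elementary linear algebra, in which the only
combinatorial result quoted is Hall's theorem. The two dominating sets are the
positive and negative entries of a kernel vector with as few zeros as possible.
The proof treats bipartite and non-bipartite graphs together, and it applies
unchanged to every connected regular graph of positive degree.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} regular graph, det-extremal graph, total domatic
number, sign-nonsingular matrix

\smallskip

\noindent\textbf{2020 MSC:} 05C50, 05C69, 15B35

\section{Introduction}\label{sec:intro}

Throughout, $G$ is a finite simple graph with vertex set $V$ and adjacency
matrix $A$. We write $N(v)$ for the set of neighbors of a vertex $v$, and
$N(S)=\bigcup_{v\in S}N(v)$ for $S\subseteq V$. Vectors and matrices are real
and are indexed by vertices. For $S,T\subseteq V$, the restriction of a vector
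$x$ to $S$ is $x_S$, and the submatrix of a matrix $W$ with rows in $S$ and
columns in $T$ is $W[S,T]$.

\subsection{Det-extremal graphs}\label{sub:intro:det}

The graph $G$ is called \emph{det-extremal} when $|\det A|=\per A$, that is,
when no cancellation occurs in the expansion of $\det A$. The notion comes from
P\'olya's problem of turning a permanent into a determinant by changing signs.
Thomassen \cite{Thom86} studied the links between this problem, sign-nonsingular
matrices, and even directed cycles. The structure of det-extremal cubic
bipartite graphs was investigated by McCuaig \cite{McCuaig} and by Funk,
Jackson, Labbate, and Sheehan \cite{FJLS}. The smallest of these graphs is the
Heawood graph.

\subsection{The total domatic number}\label{sub:intro:dt}

Suppose that $G$ has no isolated vertex. A set of vertices is \emph{total
dominating} if it meets $N(v)$ for all $v\in V$. Following Cockayne, Dawes, and
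Hedetniemi \cite{CDH}, the \emph{total domatic number} $d_t(G)$ is the maximum
size of a family of pairwise disjoint total dominating sets. Since $V$ is total
dominating, $d_t(G)\ge1$. Regular graphs of degree at least $4$ have
$d_t(G)\ge2$ \cite{Thom92,HY13}, but cubic graphs need not. Choi, Kwon, and Park
identified the exceptions.

\begin{theorem}[{\cite[Theorem~1.4]{CKP}}]\label{thm:ckp}
For a connected cubic graph $G$, we have $d_t(G)=1$ if and only if $G$ is
det-extremal.
\end{theorem}

The proof in \cite{CKP} passes from $G$ to its open neighborhood hypergraph and
its bipartite double cover, and from there to a digraph. It quotes three
results: a theorem of Henning and Yeo \cite{HY13} on $2$-coloring all but one
hyperedge, Seymour's characterization \cite{Seymour} of the minimally
non-$2$-colorable hypergraphs with equally many vertices and hyperedges, and a
lemma of Vazirani and Yannakakis \cite{VY} on even directed cycles. Repeated
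hyperedges need one further argument, and bipartite graphs need another.

As explained in \cite{CKP}, the bipartite case is implicit in
\cite{Seymour,Thom86,McCuaig}, and Rotenberg, Rutschmann, and Thomassen
\cite{RRT26} use the double cover in a related way for planar graphs. Hao, Liu,
and Romaniello \cite[Section~2]{HLR} report that Labbate and Romaniello have a
direct construction for cubic bipartite graphs, again by perfect matchings and
an even directed cycle.

The even-cycle method can be carried out without quoting the three results
above. One builds a digraph from a perfect matching, translates the sign
condition into the existence of an even directed cycle, proves that the digraph
is strongly connected, and extends an alternating coloring of the cycle. This
colors one side of a connected bipartite graph. It must therefore be applied to
the double cover when $G$ is non-bipartite, and to each side in turn when $G$ is
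bipartite.

\subsection{Main results}\label{sub:intro:results}

We prove Theorem~\ref{thm:ckp} on the graph $G$ itself, with no auxiliary graph
and no division into cases. Call a vector $x\in\mathbb{R}^V$ \emph{balanced at}
a vertex $v$ if $x$ either vanishes on $N(v)$ or takes both a positive and a
negative value on $N(v)$. Call $x$ \emph{balanced} if it is balanced at every
vertex.

\begin{theorem}\label{thm:main}
Let $G$ be a connected $r$-regular graph, where $r\ge1$. The following are
equivalent.
\begin{itemize}
\item[\rm(1)] $G$ is not det-extremal.
\item[\rm(2)] $G$ has a nonzero balanced vector.
\item[\rm(3)] $d_t(G)\ge2$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:ckp} is the equivalence of (1) and (3) for $r=3$. Condition (3)
says that some balanced vector has no zero entry, so the task is to remove the
zeros from the vector in (2). We do this in Lemma~\ref{lem:key} by examining the
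rank of a single submatrix.

Two of the ideas are classical. The equivalence of (1) and (2) is a basic fact
about sign-nonsingular matrices, see Klee, Ladner, and Manber \cite{KLM} and
Brualdi and Shader \cite{BS}. We include its short proof. Extending a partial
coloring by the signs of a linear dependence goes back to Seymour's proof
\cite{Seymour} that a minimally non-$2$-colorable hypergraph without isolated
vertices has at least as many hyperedges as vertices. Kullmann \cite{Kullmann}
developed this idea in the language of autarkies and related it to
sign-nonsingularity; see also \cite{KZ}. Our contribution is the proof of
Lemma~\ref{lem:key}, which applies the idea to the \emph{rows} of a matrix that
annihilates the given vector. This one step does the work of the digraph, the
double cover, and the separate bipartite case. The results of \cite{CKP} on
$3$-connected graphs, girth, and order depend on \cite{McCuaig,FJLS}, and we do
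not reprove them.

Section~\ref{sec:prelim} contains the classical facts,
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:hyper} deduces its hypergraph form.

\section{Preliminaries}\label{sec:prelim}

A \emph{weighting} of $G$ is a matrix $W=(w_{uv})_{u,v\in V}$ with $w_{uv}>0$
when $u$ and $v$ are adjacent, and $w_{uv}=0$ otherwise. We do not require
$w_{uv}=w_{vu}$.

\begin{observation}\label{obs:kernel}
A vector $x$ is balanced at $v$ if and only if $\sum_{u\in N(v)}c_ux_u=0$ for
some positive numbers $c_u$. Hence $x$ is balanced if and only if $Wx=0$ for
some weighting $W$.
\end{observation}

\begin{proof}
If the sum vanishes, then its terms are all zero or include both signs.
Conversely, if $x$ vanishes on $N(v)$, any coefficients will do. If $x$ takes
both signs there, scale the positive terms to have sum $1$ and the negative
terms to have sum $-1$. For the second statement, use these coefficients as row
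$v$ of $W$.
\end{proof}

Hall's theorem \cite{Hall} states that a finite family of sets has a system of
distinct representatives if, for every $k$, any $k$ of the sets together contain
at least $k$ elements.

\begin{lemma}\label{lem:singular}
An $r$-regular graph $G$ with $r\ge1$ is not det-extremal if and only if it has
a singular weighting.
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of permutations $\pi$ of $V$ with $\pi(v)\in N(v)$ for all
$v$. Regularity gives $r|S|\le r|N(S)|$ for all $S\subseteq V$, so
$\Pi\ne\emptyset$ by Hall's theorem. We have $\per A=|\Pi|$, and every weighting
$W$, including $A$, satisfies
\[
 \det W=\sum_{\pi\in\Pi}\sgn(\pi)\prod_{v\in V}w_{v,\pi(v)}.
\]
If $G$ is det-extremal, then all members of $\Pi$ have the same sign, and so
$\det W\ne0$. Otherwise $\Pi$ contains an even and an odd permutation, with
permutation matrices $P$ and $Q$. For small $\varepsilon>0$, the weightings
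$P+\varepsilon A$ and $Q+\varepsilon A$ have determinants of opposite signs. The
segment between them consists of weightings, and by continuity one of these is
singular.
\end{proof}

\section{Balanced vectors and proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Removing the zeros}\label{sub:zeros}

\begin{lemma}\label{lem:key}
Let $G$ be a connected $r$-regular graph with $r\ge1$, and let $x$ be a nonzero
balanced vector with as few zero entries as possible. Then $x$ has no zero
entry.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:kernel}, there is a weighting $W$ with $Wx=0$. Put
\[
 Z=\{u\in V: x_u=0\},\qquad R=\{v\in V: N(v)\subseteq Z\},\qquad M=W[Z,R],
\]
and suppose that $Z\ne\emptyset$.

We claim that the rows of $M$ are linearly independent. If they are not, then
some nonzero vector $y\in\mathbb{R}^V$ vanishes outside $Z$ and satisfies
\[
 \sum_{u\in N(v)}w_{uv}y_u=\sum_{u\in Z}w_{uv}y_u=0
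 \qquad\text{for all } v\in R.
\]
For $v\in R$, this shows that $y$ is balanced at $v$, and $x+y$ equals $y$ on
$N(v)$. For $v\notin R$, the vector $x$ takes both signs on $N(v)$, and adding
$y$ changes no nonzero entry of $x$. So $x+y$ is balanced and has fewer zeros
than $x$. This contradiction proves the claim, and in particular $|Z|\le|R|$.

Now count the pairs $(u,v)\in Z\times R$ with $u$ adjacent to $v$. There are
exactly $r|R|$ of them, by the definition of $R$. There are also at most $r|Z|$,
with equality only if $N(Z)\subseteq R$. Hence $|Z|=|R|$ and $N(Z)\subseteq R$.

Thus $M$ is square and invertible. Since $N(Z)\subseteq R$, the rows of the
equation $Wx=0$ indexed by $Z$ read $Mx_R=0$. So $x_R=0$, which means that
$R\subseteq Z$. Therefore $N(Z)\subseteq Z$. As $G$ is connected, $Z=V$,
contrary to $x\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proofmain}

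\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:singular}, (1) holds if and only if some weighting has a
nonzero kernel vector. By Observation~\ref{obs:kernel}, this is (2).

If (2) holds, Lemma~\ref{lem:key} gives a balanced vector $x$ with no zero
entry. It takes both signs on every neighborhood, so $\{u:x_u>0\}$ and
$\{u:x_u<0\}$ are disjoint total dominating sets. This is (3).

If (3) holds, take two disjoint total dominating sets. The vector that equals
$1$ on the first set and $-1$ at all other vertices is nonzero and balanced.
This is (2).
\end{proof}

\begin{remark}\label{rem:regular}
Regularity entered only through the two counts in Lemmas~\ref{lem:singular}
and~\ref{lem:key}. Suppose that the edges of $G$ can be given positive numbers
whose sum is the same $r>0$ at every vertex. Both counts remain valid when each
adjacent pair is counted with the number on its edge, so
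Theorem~\ref{thm:main} holds for all connected graphs with this property.

Some such hypothesis is needed. Attach a path of length $2$ by one of its ends
to a vertex of a $4$-cycle. The resulting graph has a leaf, so its total domatic
number is $1$. It also has a perfect matching and two vertices with the same
neighborhood, so $\det A=0<\per A$.
\end{remark}

\section{Hypergraphs and configurations}\label{sec:hyper}

In \cite{CKP}, Theorem~\ref{thm:ckp} is derived from a statement on hypergraphs
\cite[Theorem~3.5]{CKP}. We can now recover that statement as the case $r=3$ of
a corollary. A hypergraph is \emph{$2$-colorable} if its vertices can be colored
with two colors so that both appear on each hyperedge. Its \emph{incidence
graph} joins each vertex to the hyperedges that contain it.

\begin{corollary}\label{cor:hyper}
Let $r\ge1$, and let $\HG$ be a connected $r$-uniform $r$-regular hypergraph,
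possibly with repeated hyperedges. Then $\HG$ is $2$-colorable if and only if
its incidence graph $L$ is not det-extremal.
\end{corollary}

\begin{proof}
The graph $L$ is connected and $r$-regular. Given a $2$-coloring of $\HG$, put
$1$ and $-1$ on the two color classes and $0$ on the hyperedges. This is a
nonzero balanced vector of $L$, so $L$ is not det-extremal by
Theorem~\ref{thm:main}. Conversely, if $L$ is not det-extremal, then it has two
disjoint total dominating sets, and each hyperedge contains a vertex of both.
Color the vertices of $\HG$ according to whether they lie in the first set.
\end{proof}

When $r=3$ and any two hyperedges share at most one vertex, $\HG$ is a
$3$-configuration, and its $2$-colorings correspond to its blocking sets. In
this case Corollary~\ref{cor:hyper} is the criterion that \cite{CKP} attributes
to Thomassen \cite{Thom86}.

\end{document}
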